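\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\renewcommand{\baselinestretch}{1.2}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{df}[thm]{\bf Definition}
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{cor}[thm]{\bf Corollary}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\newtheorem{ex}[thm]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\ov}{\overline}
\newcommand{\U}{\mc{U}}
\newcommand{\W}{\mc{W}}
\newcommand{\F}{\mc{F}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\tE}{\widetilde{E}}
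\newcommand{\tF}{\widetilde{F}}
\newcommand{\ot}{\otimes}
\newcommand{\bm}{{\bf m}}
\newcommand{\be}{{\bf e}}
\newcommand{\inv}{{\rm inv}}

\begin{document}
\title[KR modules and invariant tensors]
{Crystal bases of Kirillov-Reshetikhin modules of type $A$ via invariant tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{generalized quantum group, crystal base, Howe duality}
\subjclass[2010]{17B37, 05E10}

\begin{abstract}
Kwon and Okado proved that the Kirillov-Reshetikhin modules of the generalized quantum group of type $A$ have crystal bases, labelled by hook semistandard tableaux of rectangular shape. We give a short proof of this theorem. The module with $r$ rows is realized as a space of $U_q(\mf{sl}_r)$-invariant tensors, and it inherits its crystal base from the ordinary crystal base theory of $\mf{sl}_r$. The affine node is treated by rotating the tensor factors. The argument applies to every parity sequence, a generality in which the result was conjectured by Kwon and Yu.
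\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Integrable highest weight modules over a quantum group always have crystal bases \cite{Ka91}, but finite-dimensional modules over a quantum affine algebra need not. The Kirillov-Reshetikhin (KR) modules are the main family for which crystal bases are expected to exist. This was proved for type $A$ in \cite{KMN2} and for all non-exceptional types in \cite{OS08}. The method of these papers is indirect. One constructs a polarization and an integral form of the module, estimates norms, and obtains the crystal as a set of vectors of norm one.

The generalized quantum group $\U(\e)$ of type $A$, attached in \cite{KOS} to a sequence $\e\in\{0,1\}^n$, is an affine quantum group related to the Lie superalgebra $\mf{gl}_{M|N}$. For $\e=(0^M,1^N)$, Kwon and Okado \cite{KO} constructed KR modules $\W^{(r)}_s$ by fusion. Their main theorem says that $\W^{(r)}_s$ is irreducible and has a crystal base, whose crystal is the set of $(M|N)$-hook semistandard tableaux of shape $(s^r)$. They first establish crystal bases for all irreducible polynomial representations of the subalgebra $\ov\U(\e)$ of finite type, by adapting \cite{BKK}. They then carry over the method of \cite{KMN2}, using the dual canonical basis of \cite{Br} for integrality. Kwon and Yu \cite{KY} later defined KR modules for arbitrary $\e$, and conjectured that these have crystal bases too.

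In this paper we prove the theorem of Kwon and Okado by a direct construction (Theorem \ref{thm:main}). We use neither the crystal bases of polynomial representations, nor norm estimates, nor global bases. The only facts about crystal bases that we quote are Kashiwara's tensor product and uniqueness theorems for $U_q(\mf{sl}_r)$. The construction does not depend on $\e$, so it also gives the statement conjectured in \cite{KY} (Corollary \ref{cor:any}).

There are two ingredients. The first is Howe duality. An $r$-fold tensor product of the basic $\U(\e)$-modules has a basis of $n\times r$ matrices, with one column for each factor. Reading the matrices by rows gives an action of $U_q(\mf{sl}_r)$ which commutes with $\ov\U(\e)$. We take the space $W$ of invariants. It inherits a lattice and a basis at $q=0$, the basis is labelled by rectangular tableaux, and both are preserved by $\te_i$, $\tf_i$ for $i\neq 0$. The second ingredient is the rotation of invariant tensors, which moves the first row of a matrix to the bottom. It involves a twist by $q^{2\rho}$, and the entries $q^{r-1},q^{r-3},\dots,q^{1-r}$ of this twist are exactly the spectral parameters in the fusion construction. Hence rotation turns the node $0$ into a node of finite type for the rotated sequence. Since it respects the lattice and the basis, nothing further has to be checked at the node $0$.

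Both ingredients are known. For quantum Howe duality see \cite{Zh}, and \cite{WZ,TVW} in the super case. That rotation of invariant tensors respects the canonical basis goes back to Lusztig \cite[Chapters 27, 28]{Lu}, and its relation to promotion is studied in \cite{Rh,We,FK}. We give direct proofs of the two statements that we need. In the non-super case, Shimozono \cite{Sh} described the $0$-arrows of the KR crystal by promotion, and Frieden \cite{Fr} used the cyclic symmetry of the Grassmannian to construct a geometric lift of this crystal. Our contribution is to use rotation on the module itself to prove that the crystal base exists. We do not treat the combinatorial results of \cite[Sections 6, 7]{KO}.

Section 2 fixes notation. Section 3 contains the construction of $W$ and of its crystal base. In Section 4 we show that $W$ is irreducible, and that the module and its crystal base are the ones defined in \cite{KO}. The $R$ matrix and the polarization are needed only for this comparison.

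We work over $\Q(q)$. We write $[m]=(q^m-q^{-m})/(q-q^{-1})$, $[m]!=[1]\cdots[m]$ and $X^{(m)}=X^m/[m]!$, and $A_0$ denotes the ring of rational functions regular at $q=0$. Note that $q^{m-1}[m]\in 1+qA_0$ for $m\geq 1$.

\section{Generalized quantum group and crystal bases}

\subsection{Generalized quantum group $\U(\e)$}
Our conventions are those of \cite{KO}. Let $n\geq 4$ and $\e=(\e_1,\dots,\e_n)\in\{0,1\}^n$. A letter $i\in\I=\{1,\dots,n\}$ is called even if $\e_i=0$ and odd if $\e_i=1$, and we put $q_i=q$ or $q_i=-q^{-1}$ accordingly. Let $I=\{0,\dots,n-1\}$ and $\ov I=I\setminus\{0\}$. These subscripts are read modulo $n$.

The algebra $\U=\U(\e)$ has generators $e_i,f_i$ $(i\in I)$ and commuting generators $\omega_j^{\pm1}$ $(j\in\I)$. With $k_i=\omega_i\omega_{i+1}^{-1}$, they satisfy
\begin{gather*}
\omega_je_i\omega_j^{-1}=q_j^{\de_{j,i}-\de_{j,i+1}}e_i,\qquad
\omega_jf_i\omega_j^{-1}=q_j^{\de_{j,i+1}-\de_{j,i}}f_i,\\
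[e_i,f_j]=\de_{ij}\frac{k_i-k_i^{-1}}{q-q^{-1}},\qquad e_i^2=f_i^2=0\quad(\e_i\neq\e_{i+1}),
\end{gather*}
and Serre-type relations \cite[Definition 2.1]{KO}, which play no role below. The comultiplication is
\begin{equation}\label{eq:comult}
\Delta(\omega_j)=\omega_j\ot\omega_j,\quad
\Delta(e_i)=e_i\ot1+k_i\ot e_i,\quad
\Delta(f_i)=f_i\ot k_i^{-1}+1\ot f_i.
\end{equation}
The subalgebra generated by the $\omega_j^{\pm1}$ and $e_i,f_i$ $(i\in\ov I)$ is denoted by $\ov\U$. A vector $u$ has weight $\mu=\sum_j\mu_j\de_j$ if $\omega_ju=q_j^{\mu_j}u$ for all $j$. Our modules are finite-dimensional and are sums of weight spaces with $\mu_j\in\Z_{\geq0}$.

For $s\geq1$ and $x\in\Q(q)^\times$, the $\U$-module $\W_s(x)$ of \cite{KOS} has a basis $|m\rangle$, where $m\in\Z_{\geq0}^n$, $\sum_im_i=s$, and $m_i\leq1$ for each odd letter $i$. The vector $|m\rangle$ has weight $\sum_jm_j\de_j$, and
\[
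e_i|m\rangle=x^{\de_{i0}}[m_{i+1}]\,|m+\be_i-\be_{i+1}\rangle,\qquad
f_i|m\rangle=x^{-\de_{i0}}[m_i]\,|m-\be_i+\be_{i+1}\rangle.
\]
Here the $\be_i$ are the unit vectors, and a ket with an inadmissible label is zero.

\subsection{Crystal bases}
Let $u$ be a vector of weight $\mu$, and let $i\in I$. If $\e_i=\e_{i+1}$, write $u=\sum_{k\geq0}f_i^{(k)}u_k$ with weight vectors $u_k$ killed by $e_i$, and put $l_k=\mu_i-\mu_{i+1}+2k$. The Kashiwara operators depend on $(\e_i,\e_{i+1})$ as follows:
\begin{align*}
(0,0):&\quad \te_iu=\sum_{k\geq1}q^{-l_k+2k-1}f_i^{(k-1)}u_k, && \tf_iu=\sum_{k\geq0}q^{l_k-2k-1}f_i^{(k+1)}u_k,\\
(1,1):&\quad \te_iu=\sum_{k\geq1}f_i^{(k-1)}u_k, && \tf_iu=\sum_{k\geq0}f_i^{(k+1)}u_k,\\
(0,1):&\quad \te_iu=e_iu, && \tf_iu=q_i^{-1}f_ik_iu,\\
(1,0):&\quad \te_iu=q_ik_i^{-1}e_iu, && \tf_iu=f_iu.
\end{align*}
The first two lines are Kashiwara's upper and lower operators, respectively. All four preserve submodules.

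\begin{df}{\rm
A {\em crystal base} of a $\U$-module $V$ is a pair $(L,B)$ such that
\begin{itemize}
\item[(1)] $L$ is an $A_0$-lattice of $V$ and is the sum of its weight spaces,
\item[(2)] $B={\bf B}\cup(-{\bf B})$, where ${\bf B}$ is a $\Q$-basis of $L/qL$ made of weight vectors,
\item[(3)] for $i\in I$, the operators $\te_i,\tf_i$ preserve $L$ and $B\cup\{0\}$,
\item[(4)] for $i\in I$ and $b,b'\in B$, we have $\tf_ib=\pm b'$ if and only if $\te_ib'=\pm b$.
\end{itemize}
The colored graph $B/\{\pm1\}$ is the {\em crystal}. For a $\ov\U$-module, replace $I$ by $\ov I$.
}
\end{df}

We also use the ordinary quantum group $U_q(\mf{sl}_r)=\langle E_a,F_a,K_a^{\pm1}\,|\,1\leq a<r\rangle$, with comultiplication of the form \eqref{eq:comult}. Its simple roots and coroots are written $\beta_a$ and $h_a$. Its modules are finite-dimensional of type $1$, and their crystal bases are upper crystal bases, without signs. As usual, $\varepsilon_a(b)$ and $\varphi_a(b)$ are the numbers of times that $\tE_a$ and $\tF_a$ can be applied to $b$. We quote two theorems of Kashiwara \cite[Theorems 1--3 and Section 2.4]{Ka91}.
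\begin{itemize}
\item[(K1)] A tensor product of crystal bases is a crystal base. To compute the operators, replace each factor $b$ by $-^{\varepsilon_a(b)}+^{\varphi_a(b)}$ and cancel adjacent pairs $+-$ repeatedly. Then $\tF_a$ acts on the factor containing the leftmost remaining $+$, and $\tE_a$ on the one containing the rightmost remaining $-$. The result is $0$ if there is no such sign. The same holds for lower crystal bases and the comultiplication $E\mapsto E\ot K^{-1}+1\ot E$, $F\mapsto F\ot1+K\ot F$.
\item[(K2)] A module with a crystal base is isomorphic to a direct sum of irreducible modules with their standard crystal bases. In the crystal of an irreducible module, only the element of highest weight is killed by all $\tE_a$.
\end{itemize}
Let $X$ be a $U_q(\mf{sl}_r)$-module with crystal base $(L,B)$, and let $X^\inv$ be the sum of its trivial submodules. Put $L^\inv=L\cap X^\inv$. By (K2), the subspace $L^\inv/qL^\inv$ of $L/qL$ has the basis
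\begin{equation}\label{eq:Binv}
B^\inv=\{\,b\in B\,|\,{\rm wt}(b)=0,\ \tE_ab=0\text{ for all }a\,\}.
\end{equation}

\subsection{Words and tableaux}\label{subsec:words}
For $i\in\ov I$, the operators of \cite{BKK} act on a word with letters in $\I$ by the following rules, according to $(\e_i,\e_{i+1})$.
\begin{itemize}
\item[$(0,0)$:] Mark $i$ by $+$ and $i+1$ by $-$, and cancel as in (K1). Then $\tf_i$ changes the leftmost remaining $i$ to $i+1$, and $\te_i$ changes the rightmost remaining $i+1$ to $i$.
\item[$(1,1)$:] Apply the previous rule to the reversed word.
\item[$(0,1)$:] Take the first letter lying in $\{i,i+1\}$. If it is $i$, then $\tf_i$ changes it to $i+1$. If it is $i+1$, then $\te_i$ changes it to $i$.
\item[$(1,0)$:] Do the same with the last letter lying in $\{i,i+1\}$.
\end{itemize}
An operator gives $0$ when its rule changes nothing.

A {\em semistandard tableau} of shape $\la$ is a filling of $\la$ by letters of $\I$ that weakly increases along rows and down columns. In addition, each even letter occupies a horizontal strip and each odd letter a vertical strip. Let $SST(\la)$ be the set of these tableaux. Its $\ov I$-colored graph structure is obtained by applying the rules above to the word read row by row from the top, each row from right to left.

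\section{Invariant tensors}\label{sec:inv}

In this section $\e$ is arbitrary, and $r,s\geq1$ are fixed.

\subsection{Two commuting actions}
Let $\F$ be the space with basis $|\bm\rangle$, where $\bm=(m_{ia})$ runs over the $n\times r$ matrices of non-negative integers with $m_{ia}\leq1$ for each odd letter $i$. For each position $(i,a)$ we have four operators on $\F$, which involve only the entry $m=m_{ia}$:
\[
\psi^+_{ia}|m\rangle=|m+1\rangle,\quad
\psi^-_{ia}|m\rangle=[m]|m-1\rangle,\quad
t_{ia}|m\rangle=q_i^m|m\rangle,\quad
\kappa_{ia}|m\rangle=q^m|m\rangle.
\]
Operators at different positions commute. At one position in row $i$ we have
\begin{equation}\label{eq:osc}
\psi^-\psi^+-q\psi^+\psi^-=t^{-1},\qquad
\psi^-\psi^+-q_i\psi^+\psi^-=\kappa^{-1},\qquad
\psi^+t=\psi^+\kappa.
\end{equation}
For an even letter $i$ this is the identity $[m+1]-q[m]=q^{-m}$, and for an odd letter one checks it on $m=0,1$.

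Let $\F_s\subset\F$ be spanned by the matrices whose column sums all equal $s$. Regarding the columns as tensor factors, we make it into the $\U$-module
\[
\F_s=\W_s(x_1)\ot\cdots\ot\W_s(x_r),\qquad x_a=q^{r+1-2a}.
\]
By \eqref{eq:comult}, the action is given by the following operators on $\F$:
\begin{equation}\label{eq:ef}
\begin{split}
e_i&=\sum_{a=1}^r x_a^{\de_{i0}}\Big(\prod_{c<a}t_{ic}t_{i+1,c}^{-1}\Big)\psi^+_{ia}\psi^-_{i+1,a},\\
f_i&=\sum_{a=1}^r x_a^{-\de_{i0}}\Big(\prod_{c>a}t_{ic}^{-1}t_{i+1,c}\Big)\psi^-_{ia}\psi^+_{i+1,a}.
\end{split}
\end{equation}

Regarding the rows as tensor factors instead, we write $\F=X_1\ot\cdots\ot X_n$. The algebra $U_q(\mf{sl}_r)$ acts on $X_i$ by $E_a=\psi^+_{ia}\psi^-_{i,a+1}$, $F_a=\psi^-_{ia}\psi^+_{i,a+1}$ and $K_a=\kappa_{ia}\kappa_{i,a+1}^{-1}$. Thus $X_i$ is the sum of the $q$-symmetric powers of the natural module if $i$ is even, and of its $q$-exterior powers if $i$ is odd. On $\F$ we get
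\begin{equation}\label{eq:EF}
\begin{split}
E_a&=\sum_{i=1}^n\Big(\prod_{j<i}\kappa_{ja}\kappa_{j,a+1}^{-1}\Big)\psi^+_{ia}\psi^-_{i,a+1},\\
F_a&=\sum_{i=1}^n\Big(\prod_{j>i}\kappa_{ja}^{-1}\kappa_{j,a+1}\Big)\psi^-_{ia}\psi^+_{i,a+1}.
\end{split}
\end{equation}
Fixing the row sums splits $\F$ into finite-dimensional $U_q(\mf{sl}_r)$-modules. The space $\F_s$ is the zero weight space in total degree $rs$, so the space of invariants in this degree is
\[
W=\{\,u\in\F_s\,|\,E_au=0\text{ for all }a\,\}=\{\,u\in\F_s\,|\,F_au=0\text{ for all }a\,\}.
\]

\begin{lem}\label{lem:commute}
We have $[e_i,E_a]=[f_i,F_a]=0$ for $i\in\ov I$ and $1\leq a<r$. Hence $W$ is a $\ov\U$-submodule of $\F_s$.
\end{lem}
\pf The operator $E_a$ involves only the columns $a,a+1$, and it preserves each sum $m_{ja}+m_{j,a+1}$. So it commutes with the terms of $e_i$ belonging to the other columns. In the same way, $e_i$ commutes with the terms of $E_a$ belonging to rows other than $i,i+1$. Label the positions $(i,a)$, $(i,a+1)$, $(i+1,a)$, $(i+1,a+1)$ by $1,2,3,4$. After removing diagonal factors at other positions, it remains to show that $e'+e''$ commutes with $E'+E''$, where
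\[
e'=\psi_1^+\psi_3^-,\quad e''=t_1t_3^{-1}\psi_2^+\psi_4^-,\quad
E'=\psi_1^+\psi_2^-,\quad E''=\kappa_1\kappa_2^{-1}\psi_3^+\psi_4^-.
\]
Clearly $[e',E']=0$. The commutator $[e'',E'']$ is a multiple of $(q-q_{i+1})(\psi_4^-)^2$, which vanishes for either parity of $i+1$. Finally, \eqref{eq:osc} gives
\begin{align*}
[e',E'']&=\psi_1^+\kappa_1\kappa_2^{-1}(\psi_3^-\psi_3^+-q\psi_3^+\psi_3^-)\psi_4^-
=\psi_1^+\kappa_1\kappa_2^{-1}t_3^{-1}\psi_4^-,\\
[E',e'']&=\psi_1^+t_1t_3^{-1}(\psi_2^-\psi_2^+-q_i\psi_2^+\psi_2^-)\psi_4^-
=\psi_1^+t_1\kappa_2^{-1}t_3^{-1}\psi_4^-,
\end{align*}
and these two operators are equal. Hence $[e_i,E_a]=0$. Turning the matrices through $180^\circ$ transforms $f_i$ and $F_a$ into the operators $e_{n-i}$ and $E_{r-a}$ for the reversed sequence $\e$. Hence $[f_i,F_a]=0$ as well.
\qed

\subsection{The nodes of finite type}
Put $\mc L=\bigoplus_\bm A_0|\bm\rangle\subset\F$. For a matrix $\bm$, let $w(\bm)=w_1\cdots w_r$, where $w_a$ is the weakly decreasing word containing each letter $i$ exactly $m_{ia}$ times. For a tableau $T$ with $r$ rows, let $\bm(T)$ be the matrix whose $(i,a)$ entry counts the letters $i$ in row $a$. Then $w(\bm(T))$ is the reading word of $T$.

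We first note a computation for $\mf{sl}_2$. In a $q$-symmetric power,
\[
\tF^k|l,0\rangle=q^{k(l-k)}F^{(k)}|l,0\rangle=q^{k(l-k)}\frac{[l]!}{[k]![l-k]!}|l-k,k\rangle\in(1+qA_0)|l-k,k\rangle.
\]
So the kets give an upper crystal base. In a $q$-exterior power all strings have at most two elements, and the kets give a crystal base which is both upper and lower.

\begin{lem}\label{lem:ambient}
The lattice $\mc L\cap\F_s$ and the classes $\pm|\bm\rangle$ form a crystal base of the $\ov\U$-module $\F_s$. Up to sign, $\te_i$ and $\tf_i$ act on these classes by the rules of Section \ref{subsec:words} applied to $w(\bm)$.
\end{lem}
\pf Fix $i\in\ov I$. The numbers $p_a=m_{ia}+m_{i+1,a}$ are unchanged by $e_i$ and $f_i$, so we may fix them. Put $p_{<a}=\sum_{c<a}p_c$, $p_{>a}=\sum_{c>a}p_c$ and $p=\sum_cp_c$.

{\em Case 1}. Let $(\e_i,\e_{i+1})=(0,0)$. The claim is (K1) for $\mf{sl}_2$, applied to the columns.

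{\em Case 2}. Let $(\e_i,\e_{i+1})=(1,1)$. Then $t_{ic}^{-1}t_{i+1,c}=(-1)^{p_c}q^{m_{ic}-m_{i+1,c}}$, and only the columns with $p_a=1$ contribute to \eqref{eq:ef}. Multiply each $|\bm\rangle$ by $\prod_a(-1)^{p_{>a}m_{i+1,a}}$. In the new basis, $(-1)^{p-1}e_i$ and $f_i$ are the generators of $U_q(\mf{sl}_2)$ acting on the tensor product of the columns in the order $r,\dots,1$, through the second comultiplication in (K1). The claim follows from (K1) for lower crystal bases.

{\em Case 3}. Let $(\e_i,\e_{i+1})=(0,1)$. Then $t_{ic}t_{i+1,c}^{-1}=\pm q^{p_c}$. The $a$-th term of $\te_i$ or $\tf_i$ moves one unit within column $a$. When this move is possible, its coefficient is $\pm q^{p_{<a}}$ for $\te_i$, and $\pm q^{p_{<a}}q^{m_{ia}-1}[m_{ia}]$ for $\tf_i$. So the lattice is preserved, and modulo $q$ only the first column with $p_a>0$ contributes. This is the stated rule.

{\em Case 4}. Let $(\e_i,\e_{i+1})=(1,0)$. Now the coefficients are $\pm q^{p_{>a}}$ for $\tf_i$, and $\pm q^{p_{>a}}q^{m_{i+1,a}-1}[m_{i+1,a}]$ for $\te_i$. Only the last column with $p_a>0$ contributes modulo $q$.
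\qed\vskip2mm

Put
\[
L=\mc L\cap W,\qquad B=\{\,\pm|\bm(T)\rangle\!\!\pmod{q\mc L}\,|\,T\in SST((s^r))\,\}.
\]

\begin{prop}\label{prop:finite}
The pair $(L,B)$ is a crystal base of the $\ov\U$-module $W$, with crystal $SST((s^r))$.
\end{prop}
\pf By (K1) applied to the rows, $\mc L$ and the classes $|\bm\rangle$ form a crystal base of $\F$ for $U_q(\mf{sl}_r)$. We determine the set \eqref{eq:Binv} in degree $rs$. Let $b_i$ be the $i$-th row of $\bm$, and let $\la^{(i)}=b_1+\cdots+b_i\in\Z^r$. By (K1), all $\tE_a$ kill $|\bm\rangle$ if and only if
\[
\varepsilon_a(b_i)\leq\la^{(i-1)}_a-\la^{(i-1)}_{a+1}\qquad\text{for all $i$ and $a$}.
\]
For an even letter $i$ we have $\varepsilon_a(b_i)=m_{i,a+1}$. For an odd letter, $\varepsilon_a(b_i)$ is $1$ if $(m_{ia},m_{i,a+1})=(0,1)$, and $0$ otherwise. So the inequalities say that each $\la^{(i)}$ is a partition, and that $\la^{(i)}/\la^{(i-1)}$ is a horizontal strip for even $i$ and a vertical strip for odd $i$. The weight is zero when $\la^{(n)}=(s^r)$. Therefore the classes $|\bm(T)\rangle$ with $T\in SST((s^r))$ form a basis of $L/qL$.

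For $i\in\ov I$, the operators $\te_i,\tf_i$ preserve $W$ by Lemma \ref{lem:commute}, and $\mc L\cap\F_s$ by Lemma \ref{lem:ambient}. So they preserve $L$. The set $B$ consists of all classes $\pm|\bm\rangle$ that lie in $L/qL$, so the remaining assertions follow from Lemma \ref{lem:ambient}.
\qed

\subsection{Rotation and the affine node}
For a weight $\mu=(\mu_1,\dots,\mu_r)$ of $\mf{sl}_r$, put $d(\mu)=\sum_a(r+1-2a)\mu_a$. Then $d(\beta_a)=2$ and $d(w_0\mu)=-d(\mu)$, where $w_0$ is the longest element of the Weyl group. For $U_q(\mf{sl}_r)$-modules $X$ and $Y$, define
\[
\theta:X\ot Y\longrightarrow Y\ot X,\qquad\theta(v\ot v')=q^{d({\rm wt}(v))}\,v'\ot v.
\]

\begin{lem}\label{lem:rotation}
Suppose that $X$ and $Y$ have crystal bases. Then $\theta$ maps $(X\ot Y)^\inv$ onto $(Y\ot X)^\inv$. It maps the lattice $L^\inv$ of the first space onto that of the second, and it induces a bijection, up to signs, between the two bases $B^\inv$.
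\end{lem}
\pf Let $v\ot v'$ have weight zero, with ${\rm wt}(v)=\mu$ and $\langle\mu,h_a\rangle=m$. Both $\Delta(E_a)\theta$ and $\theta(K_a^{-1}\ot1)\Delta(E_a)$ send it to
\[
q^{d(\mu)}\left(E_av'\ot v+q^{-m}v'\ot E_av\right).
\]
Hence $\theta$ sends invariants to invariants.

By (K2) we may assume that $X$ and $Y$ are irreducible. Let $\la$ be the highest weight of $X$. There are no non-zero invariants unless $Y$ is dual to $X$, and then each space of invariants is a line. By (K1), the first factor of the unique element of $B^\inv$ is of highest weight. For an invariant $u\in X\ot Y$, let $u_\nu$ be its component in $X_\nu\ot Y_{-\nu}$. Since $X_\la$ and $Y_{-\la}$ are lines, $u$ lifts the element of $B^\inv$ as soon as $u_\la=v_0\ot v'_0$, where $v_0$ and $v'_0$ lift crystal elements. The same criterion holds in $Y\ot X$, with the highest weight $-w_0\la$ of $Y$. Choose such a $u\in X\ot Y$. It suffices to show that $\pm\theta(u)$ satisfies the criterion.

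The equation $\Delta(E_a)u=0$ reads
\[
(E_a\ot1)u_{\nu-\beta_a}=-q^{\langle\nu,h_a\rangle}(1\ot E_a)u_\nu.
\]
Suppose that $m=\langle\nu,h_a\rangle\geq0$, and apply this $m$ times. As $m+(m-2)+\cdots+(2-m)=m$, we obtain
\begin{equation}\label{eq:step}
(E_a^{(m)}\ot1)u_{\nu-m\beta_a}=(-q)^m(1\ot E_a^{(m)})u_\nu.
\end{equation}
A reduced expression of $w_0$ gives a chain of extremal weights $\la=\nu_0,\nu_1,\dots,\nu_l=w_0\la$, where $\nu_k=\nu_{k-1}-m_k\beta_{a_k}$ and $m_k=\langle\nu_{k-1},h_{a_k}\rangle\geq0$. Put
\[
v_k=F_{a_k}^{(m_k)}v_{k-1}=\tF_{a_k}^{m_k}v_{k-1},\qquad
v'_k=E_{a_k}^{(m_k)}v'_{k-1}=\tE_{a_k}^{m_k}v'_{k-1}.
\]
The second equality in each formula holds because we pass from one end of a string to the other. So $v_k$ and $v'_k$ lift crystal elements and span their weight spaces, and $E_{a_k}^{(m_k)}v_k=v_{k-1}$. By \eqref{eq:step} and induction,
\[
u_{\nu_k}=(-q)^{m_1+\cdots+m_k}\,v_k\ot v'_k.
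\]
Now $2(m_1+\cdots+m_l)=d(\la-w_0\la)=-2d(w_0\la)$. Hence the powers of $q$ cancel in $\theta(u_{w_0\la})=\pm v'_l\ot v_l$, as required.
\qed

\begin{thm}\label{thm:W}
For any $\e$, the space $W$ is a $\U(\e)$-submodule of $\F_s$, and $(L,B)$ is a crystal base of this $\U(\e)$-module. As an $\ov I$-colored graph, its crystal is $SST((s^r))$.
\end{thm}
\pf By Proposition \ref{prop:finite}, only the node $0$ remains. Let $\e'=(\e_2,\dots,\e_n,\e_1)$, and mark the objects attached to $\e'$ with a prime. Apply Lemma \ref{lem:rotation} to the homogeneous components of $X=X_1$ and $Y=X_2\ot\cdots\ot X_n$. We get
\[
\theta(W)=W',\qquad\theta(L)=L',\qquad\theta(B)=B'.
\]
Explicitly, $\theta|\bm\rangle=\prod_ax_a^{m_{1a}}|\bm'\rangle$, where $\bm'$ is obtained by moving the first row of $\bm$ to the bottom. The rows $n,1$ of $\bm$ become the rows $n-1,n$ of $\bm'$. In \eqref{eq:ef}, the $a$-th term of $e_0$ carries the factor $x_a$ and lowers $m_{1a}$ by one. The $a$-th term of $f_0$ carries $x_a^{-1}$ and raises $m_{1a}$ by one. Therefore
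\[
\theta e_0=e'_{n-1}\theta,\qquad\theta f_0=f'_{n-1}\theta,\qquad\theta k_0=k'_{n-1}\theta.
\]
It follows that $W$ is stable under $e_0$ and $f_0$, and that $\te_0=\theta^{-1}\te'_{n-1}\theta$ and $\tf_0=\theta^{-1}\tf'_{n-1}\theta$. The axioms for the node $0$ are thus those for the node $n-1$ of $\e'$, which hold by Proposition \ref{prop:finite}.
\qed

\begin{ex}{\rm
Let $r=2$ and $s=1$, and write $v_i=|\be_i\rangle$. Then $L$ is spanned by $w_{ij}=v_i\ot v_j-qv_j\ot v_i$ for $i<j$, together with $v_i\ot v_i$ for the odd letters $i$. We have
\[
\theta(w_{1j})=q\,v_n\ot v_{j-1}-v_{j-1}\ot v_n=-w_{j-1,n}.
\]
So $\theta$ does not preserve the ambient lattice. On $w_{1j}$ it exchanges the leading term with the other one.
}
\end{ex}

\section{Kirillov-Reshetikhin modules}

Until Section \ref{subsec:any}, we take $\e=(0^M,1^N)$ with $M,N\geq1$. Let $\cP_{M|N}$ be the set of partitions $\la$ with $\la_{M+1}\leq N$. These are exactly the partitions for which $SST(\la)$ is non-empty. For $\la\in\cP_{M|N}$, let $H_\la$ be the tableau whose $a$-th row is filled with $a$ if $a\leq M$, and with $M+1,M+2,\dots$ if $a>M$. Let $V(\la)$ be the irreducible $\ov\U$-module whose highest weight is the weight of $H_\la$.

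Given a highest weight vector of $V(\la)$, apply to it all words in $\te_i,\tf_i$ $(i\in\ov I)$. As in \cite{KO}, we denote by $L(\la)$ the $A_0$-span of the resulting vectors, and by $B(\la)$ the set of their non-zero classes modulo $qL(\la)$, taken with both signs.

\subsection{Irreducibility}
Suppose that $(s^r)\in\cP_{M|N}$, and put $H=H_{(s^r)}$.

\begin{lem}\label{lem:highest}
If $T\in SST((s^r))$ is killed by $\te_i$ for all $i\in\ov I$, then $T=H$.
\end{lem}
\pf For $i<M$, every initial segment of the reading word contains at least as many letters $i$ as $i+1$. By induction from the top, the rightmost even letter in row $a$ is at most $a$. So all even letters in row $a$ equal $a$.

For $i>M$, the same condition holds for the reversed word. We claim that the odd letters in each row are $M+1,M+2,\dots$ without gaps. Assume this for the rows below row $a$, and suppose that row $a$ contains $i+1$ with $i>M$. Since the shape is a rectangle, each lower row ends in a letter $\geq i+1$. Hence each lower row contains both $i$ and $i+1$ exactly once. As $\te_iT=0$, row $a$ must contain $i$. This proves the claim.

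Suppose finally that some row $a\leq M$ contains an odd letter, and take the first such row. The earlier rows contain only letters less than $M$, and in row $a$ the letter $M+1$ is read before any $M$. Then $\te_MT\neq0$, which is a contradiction. Hence $T=H$.
\qed

\begin{prop}\label{prop:irr}
As a $\ov\U$-module, $W\cong V((s^r))$. If the highest weight vector is chosen in $L$ and lifts $H$, then $L=L((s^r))$ and $B=B((s^r))$.
\end{prop}
\pf By Lemma \ref{lem:highest}, every tableau can be raised to $H$. So the crystal is connected, and the weight of $H$ is the highest weight of $W$ and has multiplicity one.

Let $W_1\neq0$ be a $\ov\U$-submodule. The image of $W_1\cap L$ in $L/qL$ has dimension $\dim W_1$, and it is stable under $\te_i,\tf_i$ $(i\in\ov I)$. Hence it contains a non-zero vector killed by all these $\te_i$. Each $\te_i$ is injective on the tableaux that it does not kill, so this vector is a multiple of $H$. By connectedness the image is all of $L/qL$, and $W_1=W$. The last assertion follows from connectedness and Nakayama's lemma.
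\qed

\subsection{Fusion construction}
We recall the definition of the KR module in \cite[Section 5.2]{KO}. It rests on the following description of the $R$ matrix (\cite[Section 6]{KOS}, see also \cite[Section 4]{KY}). As a $\ov\U$-module,
\begin{equation}\label{eq:decomp}
\W_s(x)\ot\W_s(y)\cong\bigoplus_{0\leq t\leq s}V((2s-t,t)),
\end{equation}
where a summand is zero if its partition is not in $\cP_{M|N}$. Let $\mc P_t$ be the projection onto the $t$-th summand. With $z=x/y$, the operator
\begin{equation}\label{eq:R}
\check R(z)=\sum_{t=0}^s\Big(\prod_{j=1}^{s-t}\frac{1-q^{2j}z}{z-q^{2j}}\Big)\mc P_t
\end{equation}
is a $\U$-linear map from $\W_s(x)\ot\W_s(y)$ to $\W_s(y)\ot\W_s(x)$, and it satisfies the Yang-Baxter equation.

Let $\F_s^\circ=\W_s(x_r)\ot\cdots\ot\W_s(x_1)$. This is the space $\F_s$ with each $x_a$ replaced by $x_a^{-1}$. Composing $R$ matrices along any reduced expression of the longest permutation gives a $\U$-linear map $\check R_r:\F_s^\circ\to\F_s$. Its factors have the form $\check R(q^{-2k})$ with $k\geq1$, so they have no poles. The {\em Kirillov-Reshetikhin module} is $\W_s^{(r)}={\rm Im}\,\check R_r$.

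\begin{prop}\label{prop:fusion}
Each factor of $\check R_r$ fixes $W$ pointwise, and $\W_s^{(r)}=W$.
\end{prop}
\pf For $r=2$, Propositions \ref{prop:finite} and \ref{prop:irr} show that $W$ is the summand ${\rm Im}\,\mc P_s$ of \eqref{eq:decomp}, possibly zero. For general $r$, the operator $E_a$ involves only the columns $a,a+1$. So its kernel in $\F_s$ is the image of $\mc P_s$ acting on these two columns. By \eqref{eq:R}, $\check R(z)$ is the identity on ${\rm Im}\,\mc P_s$. This proves the first assertion, and hence $W\subset{\rm Im}\,\check R_r$.

Conversely, given $a$, choose a reduced expression whose last step exchanges the positions $a$ and $a+1$. The last factor is then $\check R(x_{a+1}/x_a)=\check R(q^{-2})=\mc P_s$. Hence $E_a\check R_r=0$ for all $a$, that is, ${\rm Im}\,\check R_r\subset W$.
\qed

\subsection{Crystal base of KR modules}
The existence of a crystal base of $\W_s^{(r)}$ is now proved. In \cite{KO} the base is specified by a polarization and an integral form, and we check that it agrees with ours. Suppose that $(s^r)\in\cP_{M|N}$, that is, $r\leq M$ or $s\leq N$.

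If $r\leq M$, let $T_0=H$. If $r>M$, let $T_0$ be the tableau of lowest weight, in which every row is $n-s+1,\dots,n$. In both cases $T_0$ is the only tableau of its weight. Let $u_0\in W$ be the vector of this weight in which $|\bm(T_0)\rangle$ has coefficient $1$. Then $u_0\in L$, and it lifts $T_0$.

A {\em polarization} is a symmetric bilinear form with $(gu,v)=(u,\eta(g)v)$ for $g\in\U$. Here $\eta$ is the anti-involution given by $\eta(\omega_j)=\omega_j$, $\eta(e_i)=q_i^{-1}f_ik_i$ and $\eta(f_i)=q_ik_i^{-1}e_i$. Define a form on $\F$ by
\[
(|\bm\rangle,|\bm'\rangle)=\de_{\bm,\bm'}\prod_{i,a}\prod_{k=1}^{m_{ia}}q^{k-1}[k]\ \in\ \de_{\bm,\bm'}(1+qA_0).
\]

\begin{lem}\label{lem:pol}
The form $(u,v)_r=(u,v)/(u_0,u_0)$ is the unique polarization of $W$ with $(u_0,u_0)_r=1$.
\end{lem}
\pf The adjoint of $\psi^+_{ia}$ is $t_{ia}\psi^-_{ia}$. By \eqref{eq:ef}, the adjoint of $g\in\U$ acting on $\F_s$ is therefore $\eta(g)$ acting on $\F_s^\circ$. We write the latter action with the symbol $\circ$.

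The summands of \eqref{eq:decomp} are irreducible with distinct highest weights, so they are mutually orthogonal. Hence each factor of $\check R_r$ is self-adjoint. By Proposition \ref{prop:fusion}, it follows that $(u,\check R_rv)=(u,v)$ for $u\in W$ and any $v$. For $u,v\in W$ we get
\[
(gu,v)=(u,\eta(g)\circ v)=(u,\check R_r(\eta(g)\circ v))=(u,\eta(g)\check R_rv)=(u,\eta(g)v).
\]
The polarization is unique because $u_0$ generates $W$ and spans its weight space.
\qed\vskip2mm

Let $A_\Z=\{\,f/g\,|\,f,g\in\Z[q],\ g(0)=1\,\}$ and $K_\Z=A_\Z[q^{-1}]$. Then $K_\Z\cap A_0=A_\Z$, and each $[k]$ with $k\geq1$ is a unit of $K_\Z$. Let $W_{K_\Z}$ be the smallest $K_\Z$-submodule of $W$ that contains $u_0$ and is stable under all $e_i^{(k)}$, $f_i^{(k)}$ and $\omega_j^{\pm1}$.

\begin{lem}\label{lem:integral}
The image of $W_{K_\Z}\cap L$ in $L/qL$ is the $\Z$-span of $B$.
\end{lem}
\pf We first show that the coefficients $u_0(\bm)$ of $u_0$ lie in $K_\Z$. If $r>M$, only one matrix has the weight of $u_0$, and there is nothing to prove. Let $r\leq M$. The matrices of this weight are the $r\times r$ matrices with all row and column sums $s$, padded with zero rows. Order them lexicographically, reading the rows from the top and from left to right. The largest is the diagonal matrix $\bm(H)$, whose coefficient is $1$.

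Let $\bm\neq\bm(H)$, and let $i$ be the first row in which they differ. Then $m_{i,a+1}>0$ for some $a\geq i$, and $m_{ja}=0$ for $j<i$. Move one unit from $(i,a+1)$ to $(i,a)$, and take the coefficient of the resulting ket in $E_au_0=0$. In \eqref{eq:EF}, the rows above $i$ contribute nothing, and row $i$ contributes a unit of $K_\Z$ times $u_0(\bm)$. The rows below $i$ contribute $K_\Z$-multiples of coefficients of larger matrices. By descending induction, $u_0(\bm)\in K_\Z$.

By \eqref{eq:ef}, all vectors in $W_{K_\Z}$ now have coefficients in $K_\Z$. Those in $W_{K_\Z}\cap L$ have coefficients in $A_\Z$, so their classes lie in $\Z B$.

Conversely, $W_{K_\Z}$ is stable under the Kashiwara operators. This is clear if $\e_i\neq\e_{i+1}$. Otherwise let $u=\sum_kf_i^{(k)}u_k$ be the string decomposition of a weight vector in $W_{K_\Z}$. For the largest $k$ that occurs, $e_i^{(k)}u$ is a unit of $K_\Z$ times $u_k$. By induction all components lie in $W_{K_\Z}$, which gives the stability. Since the crystal is connected and $u_0$ lifts $T_0$, the image contains $B$.
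\qed\vskip2mm

The pair defined in \cite[Section 5.3]{KO} is
\begin{align*}
L^{r,s}&=\{\,u\in\W_s^{(r)}\,|\,(u,u)_r\in A_0\,\},\\
B^{r,s}&=\{\,b\in(W_{K_\Z}\cap L^{r,s})/q(W_{K_\Z}\cap L^{r,s})\,|\,(b,b)_0=1\,\},
\end{align*}
where $(\ ,\ )_0$ is the value of $(\ ,\ )_r$ at $q=0$. A different normalization of $u_0$ only rescales this pair. We arrive at the main theorem of \cite{KO}.

\begin{thm}\label{thm:main}
The module $\W_s^{(r)}$ is non-zero if and only if $(s^r)\in\cP_{M|N}$. In this case the following hold.
\begin{itemize}
\item[(1)] $\W_s^{(r)}$ is irreducible, and it is isomorphic to $V((s^r))$ as a $\ov\U$-module.
\item[(2)] $(L^{r,s},B^{r,s})$ is a crystal base of the $\U$-module $\W_s^{(r)}$.
\item[(3)] $L^{r,s}=L((s^r))$ and $B^{r,s}=B((s^r))$. As an $\ov I$-colored graph, the crystal is $SST((s^r))$.
\end{itemize}
\end{thm}
\pf By Theorem \ref{thm:W} and Propositions \ref{prop:irr} and \ref{prop:fusion}, it suffices to show that $(L^{r,s},B^{r,s})=(L,B)$. The kets are orthogonal with norms in $1+qA_0$, and $(u_0,u_0)\in1+qA_0$. If $u\in q^k\mc L\setminus q^{k+1}\mc L$, then $q^{-2k}(u,u)_r$ is regular at $q=0$, and its value there is a non-zero sum of squares. Hence $L^{r,s}=L$. The tableaux are orthonormal for $(\ ,\ )_0$, so the vectors of norm one in $\Z B$ are the elements of $B$. By Lemma \ref{lem:integral}, $B^{r,s}=B$.
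\qed

\subsection{Arbitrary parameter sequences}\label{subsec:any}
Now let $\e$ be any sequence with $M\geq1$ even and $N\geq1$ odd letters. By \cite[Sections 3, 4]{KY}, the formulas \eqref{eq:decomp} and \eqref{eq:R} remain valid. Here $V(\la)$ is an irreducible $\ov\U(\e)$-module whose character is the weight generating function of $SST(\la)$, and distinct $\la\in\cP_{M|N}$ give distinct highest weights. So $\W_s^{(r)}={\rm Im}\,\check R_r$ is defined as before.

\begin{cor}\label{cor:any}
For any such $\e$ and any $(s^r)\in\cP_{M|N}$, the $\U(\e)$-module $\W_s^{(r)}$ has a crystal base. As an $\ov I$-colored graph, its crystal is $SST((s^r))$.
\end{cor}
\pf For $r=2$, the submodule $W$ is a sum of summands of \eqref{eq:decomp}, and it has the character of $V((s,s))$ by Proposition \ref{prop:finite}. The characters of the non-zero summands are linearly independent, so $W={\rm Im}\,\mc P_s$. The proof of Proposition \ref{prop:fusion} then gives $\W_s^{(r)}=W$ for all $r$, and Theorem \ref{thm:W} applies.
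\qed

\begin{rem}{\rm
The conjecture of \cite{KY} is stated in different conventions, which are equivalent to ours. As explained in \cite[Section 2.2]{KY}, the tensor product used there is isomorphic to ours with the factors reversed. Up to signs, the Kashiwara operators used there are the conjugates of ours by the map acting on the weight space of $\mu$ as $\prod_jq_j^{\mu_j(\mu_j-1)/2}$.
}
\end{rem}

\end{document}
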